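\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Hamilton-Jacobi equations with constraint and arbitrary ecological
interactions: uniqueness by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The small mutation limit of a selection-mutation model is a Hamilton-Jacobi equation with a constraint. This problem is well posed when the population competes for one resource, but uniqueness fails for general interactions. We prove that an arbitrarily small Brownian fluctuation of the selection pressure restores it. The number of resources and the dimension of the trait are arbitrary, and no concavity, symmetry or sign condition is imposed on the interaction between different traits. For almost every Brownian path, and for a generic continuous path, the problem has exactly one global solution, and the whole family of selection-mutation densities converges to it.

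\noindent The dynamic programming principle bounds the distance between the maximum points of two solutions by a second difference of a convex function built from only one of them. It\^o's formula controls the time integral of this second difference at every scale.
\end{abstract}

\noindent{\bf AMS Class. No:} 35A02, 35F21, 35Q92, 60H50.

\section{Introduction}

\subsection{Model and question}

We study the following problem on the torus $\T=\R^d/2\pi\mathbb Z^d$. The unknowns are a function $u(t,x)$, a family of nonnegative measures $n_t$, and a function $\Lambda(t)$:
\begin{equation}\label{HJ}
\begin{cases}
du=\big(|\nabla u|^2+R[n_t](x)\big)\,dt+\varphi(x)\cdot db(t)-d\Lambda(t)\qquad (t>0,\ x\in\T),\\[2pt]
\displaystyle\max_x u(t,x)=0,\qquad \supp n_t\subset\{u(t,\cdot)=0\},\qquad \int R[n_t]\,dn_t=0,\\[2pt]
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Here $R[n](x)$ is the growth rate of the trait $x$ in the presence of the population $n$. The map $\varphi:\T\to\R^m$ is given, and so is the continuous path $b:\R_+\to\R^m$, which describes the environment. When $b=0$ the function $\Lambda$ vanishes (see Section \ref{sec:cauchy}), and \eqref{HJ} is the constrained equation of adaptive dynamics introduced by Diekmann, Jabin, Mischler and Perthame \cite{DJMP}.

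Uniqueness is understood when $R[n](x)=R(x,I)$ is a decreasing function of one scalar $I=\int\psi\,dn$. Perthame and Barles \cite{PB} treated rates with separated variables. Mirrahimi and Roquejoffre \cite{MR} proved uniqueness and regularity under concavity assumptions, and Calvez and Lam \cite{CL} proved uniqueness without concavity, for $I$ of bounded variation. See also \cite{Kim} for the role of monotonicity, and \cite{GMR} for error estimates.

Such a population simply optimises $I$. Evolutionary branching, which motivated \cite{DJMP}, needs at least two resources, and there much less is known. Champagnat and Jabin \cite{CJ} identified the limit along subsequences and left uniqueness open. Champagnat and Henry \cite{CH} obtained uniqueness for a finite set of traits. The results of \cite{LMP,LLP,GM} on frequency-dependent models concern regimes in which concavity, or a structure special to the model, keeps the population in a single Dirac mass. For general interactions and $b=0$, no uniqueness theorem can hold: Section \ref{sec:ex} contains an elementary example with a continuum of solutions.

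The question is thus whether the Hamilton-Jacobi approach determines the course of evolution beyond the case of one resource. We show that it does, whatever the interactions, in almost every fluctuating environment.

\subsection{Motivation}

Problem \eqref{HJ} is the formal limit, as $\e\to0$, of
\begin{equation}\label{para}
\e\p_tn_\e=\e^2\Delta n_\e+n_\e\Big(R[n_\e]+\dot b(t)\cdot\big(\varphi-\langle\varphi\rangle_{n_\e}\big)\Big),
\qquad \langle\varphi\rangle_{n}=\frac{\int\varphi\,dn}{\int dn},
\end{equation}
after the change of unknown $u_\e=\e\log n_\e$. For $b=0$ this is the usual selection-mutation model \cite{PB,BMP,LMP}. The additional term is a fluctuating selection pressure. It favours some traits over others without acting directly on the total size of the population. Randomly fluctuating selection is a classical ingredient of quantitative genetics, see Lande and Shannon \cite{LaS}. Periodic fluctuations, with one resource, were studied through a Hamilton-Jacobi equation in \cite{FM}.

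We have in mind the following growth rates, with smooth coefficients and $\rho=\int dn$:
\begin{align}
R[n](x)&=\sum_{j=1}^k\frac{\eta_j(x)}{1+\int\eta_j\,dn}-1, &&\eta_j>0,\quad \sum_j\eta_j>1,\label{res}\\
R[n](x)&=g(x)-\int K(x,y)\,n(dy), &&g>0,\quad K>0,\label{LV}\\
R[n](x)&=g_0-\rho+\frac1\rho\int G(x,y)\,n(dy), &&g_0>\|G\|_\infty.\label{game}
\end{align}
The first is the model with $k$ resources of \cite{DJMP,CJ}. The second is Lotka-Volterra competition, with a kernel that need be neither symmetric nor positive definite. The third is an arbitrary two-player game. It includes diploid selection at one locus, and horizontal gene transfer as modelled in \cite{GM}.

To allow paths $b$ that are merely continuous, we write \eqref{para} in the form
\begin{equation}\label{HJE}
\begin{cases}
\p_t\big(v_\e-b(t)\cdot\varphi\big)=\e\Delta v_\e+|\nabla v_\e|^2+R[n_\e],\qquad v_\e(0,\cdot)=\e\log n_\e(0,\cdot),\\[3pt]
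\displaystyle n_\e=\rho_\e\,\frac{e^{v_\e/\e}}{\int e^{v_\e/\e}dx},\qquad \e\dot\rho_\e=\int R[n_\e]\,n_\e\,dx .
\end{cases}
\end{equation}
The two forms are equivalent when $b$ is Lipschitz. When $b$ is Brownian, \eqref{HJE} is the Stratonovich interpretation of \eqref{para}.

\subsection{Assumptions}

We write $|x-y|$ for the distance on $\T$. We fix $0<\rho_m<\rho_M$, and denote by $\mathcal M$ the set of nonnegative measures with mass in $[\rho_m,\rho_M]$. We set $\|n\|_*=\sup\{\int g\,dn:\|g\|_{W^{1,\infty}}\le1\}$. The constants $K_i$ and $c_0$ below are positive.

\begin{itemize}
\item {\bf Assumptions on $R$.} For $n,n'\in\mathcal M$,
\begin{equation}\label{asR}
\|R[n]\|_{C^2}\le K_1,\qquad \|R[n]-R[n']\|_{C^1}\le K_2\|n-n'\|_* .
\end{equation}
Small populations grow and large ones decline:
\begin{equation}\label{asmass}
\int R[n]\,dn>0\ \text{ if $n$ has mass $\rho_m$},\qquad \int R[n]\,dn<0\ \text{ if $n$ has mass $\rho_M$}.
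\end{equation}
A trait that is alone limits its own growth: for $y\in\T$ and $\rho_m\le\rho\le\rho'\le\rho_M$,
\begin{equation}\label{asself}
R[\rho'\delta_y](y)-R[\rho\delta_y](y)\le-K_3(\rho'-\rho).
\end{equation}
\item {\bf Assumptions on the environment.} The path $b$ belongs to the space $\mathcal C$ of continuous maps $\R_+\to\R^m$ that vanish at $0$, with the topology of locally uniform convergence. The map $\varphi$ is smooth and distinguishes the traits:
\begin{equation}\label{asphi}
\max_{1\le j\le m}|\varphi_j(x)-\varphi_j(y)|\ge c_0|x-y|.
\end{equation}
One may take $\varphi(x)=(\cos x_i,\sin x_i)_{1\le i\le d}$.
\item {\bf Assumptions on the initial data.} The function $u_0$ is continuous and $\max u_0=0$. The densities $n_\e(0,\cdot)\in\mathcal M$ are continuous and positive, and $\e\log n_\e(0,\cdot)\to u_0$ uniformly.
\end{itemize}

The rates \eqref{res}, \eqref{LV} and \eqref{game} satisfy these assumptions if $\rho_m$ is small and $\rho_M$ is large. By \eqref{asmass} and \eqref{asself}, each trait $y$ has a unique equilibrium size $\rho^*(y)$, defined by $R[\rho^*(y)\delta_y](y)=0$. We set
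\[
S_y=R[\rho^*(y)\delta_y].
\]
Thus $S_y(x)$ is the invasion fitness of the mutant $x$ in a resident population of trait $y$.

For fixed $\e$, the function $e^{(v_\e-b\cdot\varphi)/\e}$ solves a linear parabolic equation whose zeroth order coefficient contains the Lipschitz nonlocal term $R[n_\e]$. By the usual contraction argument, \eqref{HJE} has a unique global solution. It stays in $\mathcal M$ by \eqref{asmass}, and its value at time $t$ is a continuous function of $b|_{[0,t]}$.

\subsection{Results and plan of the paper}

By a solution of \eqref{HJ} we mean a measurable family $n_t\in\mathcal M$, together with the functions $u$ and $\Lambda$ given by the dynamic programming formula \eqref{dyn} for $V(t)=R[n_t]$, such that the second line of \eqref{HJ} holds for almost every $t$. Families that agree for almost every $t$ are identified. Throughout, $B$ is a standard Brownian motion in $\R^m$.

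\begin{theorem}\label{thm:uniq}
There is a dense $G_\delta$ subset $\mathcal G$ of $\mathcal C$, depending on $R$, $\varphi$ and $u_0$, with the following properties.
\begin{itemize}
\item[(i)] For every $\sigma>0$, the path $\sigma B$ belongs to $\mathcal G$ almost surely.
\item[(ii)] For every $b\in\mathcal G$, problem \eqref{HJ} has exactly one solution on $\R_+$. For almost every $t$, the function $u(t,\cdot)$ has a single maximum point $\bar x(t)$, and
\[
n_t=\rho^*(\bar x(t))\,\delta_{\bar x(t)},\qquad R[n_t]=S_{\bar x(t)}.
\]
\end{itemize}
\end{theorem}

The statement holds path by path. Uniqueness is among all solutions, which are not assumed to be adapted, monomorphic, or regular in time.

\begin{theorem}\label{thm:conv}
Let $b\in\mathcal G$ and $b_\e\to b$ in $\mathcal C$, and let $n_\e$ solve \eqref{HJE} with the path $b_\e$. Then the whole family $u_\e=\e\log n_\e$ converges locally uniformly to the solution $u$ of \eqref{HJ}. Moreover $n_\e(t)$ converges weakly to $\rho^*(\bar x(t))\delta_{\bar x(t)}$ at every $t>0$ for which the maximum point is unique.
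\end{theorem}

For $b_\e=\sigma B$ this gives almost sure convergence, and shows that $u$ is adapted. One may also take $\dot b_\e(t)=\sigma\tau_\e^{-1/2}\zeta_{\lfloor t/\tau_\e\rfloor}$, where $\tau_\e\to0$ and the $\zeta_i$ are independent, identically distributed, centred, with identity covariance. The theorems of Donsker and Skorokhod then give convergence in law. The regime is therefore that of a selection pressure which is strong on short time scales and nearly averages out on the evolutionary one.

\begin{theorem}\label{thm:size}
Let $b=b_\e=\sigma B$ with $\sigma>0$. Almost surely, the set of times at which $u(t,\cdot)$ has several maximum points has Hausdorff dimension at most $1/2$. For every $T$ there is a constant $C$ such that, for $\e\le1$,
\begin{equation}\label{var}
\E\int_0^T\!\!\iint|x-y|^2\,n_\e(t,x)\,n_\e(t,y)\,dx\,dy\,dt\le C\e .
\end{equation}
\end{theorem}

These theorems do not decide uniqueness for a prescribed path, such as $b=0$ in the model \eqref{res}. Nor do they forbid coexistence on average: in the example of Section \ref{sec:ex}, a stable dimorphism is recovered as $\sigma\to0$, through a fast alternation of two traits.

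The restoration of uniqueness by noise goes back to Zvonkin \cite{Zv} for ordinary differential equations. The path-by-path form is due to Davie \cite{Da}, from whom we take the idea of a dyadic argument. Delarue \cite{De} obtained a result of this type for mean field games, with an infinite-dimensional noise. These results do not apply here: the state $u$ is infinite-dimensional, the noise has finitely many modes, and the drift $S_{\bar x}$ is discontinuous in $u$ and need not lie in the range of the noise.

Several other ingredients have predecessors. Solutions are compared along optimal trajectories in \cite{CL}. Condition \eqref{asphi} is the one used by Iturriaga and Khanin \cite{IK} for the randomly forced Burgers equation, where there is no feedback; see also \cite{EKMS}. The semimartingale decomposition of the logarithm of a partition function is a standard tool for directed polymers \cite{CSY}. The Baire argument follows Orlicz \cite{Or}.

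Section \ref{sec:cauchy} deals with the equation for a prescribed growth rate. In Section \ref{sec:red} we reduce uniqueness to an integral condition on one solution. This condition is verified, and the three theorems are proved, in Section \ref{sec:proof}. Section \ref{sec:ex} treats an example.

\section{The Cauchy problem}\label{sec:cauchy}

The set $\{g\in C^1(\T):\|g\|_{W^{2,\infty}}\le K_1\}$ is convex and compact in $C^1$. Let $\mathcal V$ be the set of measurable maps from $\R_+$ into it. Almost every $t$ is a Lebesgue point of a given $V\in\mathcal V$, for the $C^1$ norm. We write $V_j\rightharpoonup V$ if $\int_0^tV_j\to\int_0^tV$ in $C^1$, locally uniformly in $t$. By weak compactness and Ascoli's theorem, every sequence in $\mathcal V$ has a subsequence that converges in this sense to an element of $\mathcal V$.

\medskip\noindent{\bf Representation formula.} Let $V\in\mathcal V$, $b\in\mathcal C$ and $f(t,x)=b(t)\cdot\varphi(x)$. For $\gamma\in H^1([0,t];\T)$ set
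\[
A_t(\gamma)=u_0(\gamma(0))+f(t,\gamma(t))+\int_0^t\Big(V(s,\gamma)-\frac{|\dot\gamma|^2}4-\nabla f(s,\gamma)\cdot\dot\gamma\Big)ds .
\]
The two terms containing $f$ are the integral $\int_0^t\varphi(\gamma)\cdot db$, integrated by parts. We define
\begin{equation}\label{dyn}
v(t,x)=\max_{\gamma(t)=x}A_t(\gamma),\qquad \Lambda(t)=\max_xv(t,x),\qquad u=v-\Lambda,\qquad Z(t)=\{u(t,\cdot)=0\}.
\end{equation}
The first maximum is attained, by the direct method.

As in \cite{PB,LS}, we remove the irregular time dependence by subtracting $a=f+\int_0^tV$. The function $z=v-a$ is the maximum of $u_0(\gamma(0))-\int_0^t(\frac14|\dot\gamma|^2+\nabla a(s,\gamma)\cdot\dot\gamma)\,ds$. It is therefore the continuous viscosity solution of
\begin{equation}\label{eqz}
\p_tz=|\nabla z+\nabla a(t,x)|^2,\qquad z(0,\cdot)=u_0 .
\end{equation}
Since $\nabla a$ is continuous, and Lipschitz in $x$, the comparison principle holds for bounded semicontinuous sub- and supersolutions of \eqref{eqz}; see \cite{Barles}.

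\begin{lemma}\label{lem:stab}
Let $b_j\to b$ and $V_j\rightharpoonup V$. Assume either that $v_j$ is given by \eqref{dyn} for $(V_j,b_j)$, or that $v_j$ solves \eqref{HJE} with $\e=\e_j\to0$ and the path $b_j$, and $V_j=R[n_{\e_j}]$. Then $v_j\to v$ locally uniformly.
\end{lemma}

\proof Put $\e_j=0$ in the first case. Let $a_j=b_j\cdot\varphi+\int_0^tV_j$ and $z_j=v_j-a_j$. On bounded time intervals $\nabla a_j\to\nabla a$ uniformly, and
\[
\p_tz_j=\e_j\Delta z_j+|\nabla z_j+\nabla a_j|^2+O(\e_j).
\]
The $z_j$ are bounded, by the maximum principle, and $z_j(0,\cdot)\to u_0$ uniformly. Their half-relaxed limits are a subsolution and a supersolution of \eqref{eqz}. The comparison principle concludes. \qed

\noindent{\bf Dependence of the maximum points on $V$.} A change of size $\delta$ in $V$ changes $u$ by $O(\delta)$. At the maximum points one can do better.

\begin{lemma}\label{lem:max}
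Let $V_1,V_2\in\mathcal V$, and let $u_i,Z_i$ be given by \eqref{dyn}, with the same $u_0$ and $b$. Set
\begin{equation}\label{delta}
\delta(t)=\int_0^t\|V_1(s)-V_2(s)\|_{C^1}\,ds .
\end{equation}
There is $C_1$, depending only on $T$, $K_1$, $\varphi$ and $\max_{[0,T]}|b|$, such that for $t\le T$, $x_1\in Z_1(t)$ and $x_2\in Z_2(t)$,
\[
-u_1(t,x_2)\le C_1\,\delta(t)\big(|x_1-x_2|+\delta(t)\big).
\]
\end{lemma}

\proof Let $A^i_t$ be the action for $V_i$, and let $\gamma_i$ be an optimal curve ending at $x_i$. Since $x_i\in Z_i(t)$, the curve $\gamma_i$ maximises $A_t^i$ among all curves, with a free endpoint. We lift the two curves to $\R^d$ in such a way that their endpoints are at distance $|x_1-x_2|$. With $P_i=\frac12\dot\gamma_i+\nabla f(s,\gamma_i)$, the Euler-Lagrange equation and the condition at the free endpoint read
\[
\begin{cases}
\dot\gamma_i=2\big(P_i-\nabla f(s,\gamma_i)\big),\\
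\dot P_i=2D^2f(s,\gamma_i)\big(P_i-\nabla f(s,\gamma_i)\big)-\nabla V_i(s,\gamma_i),\\
\gamma_i(t)=x_i,\qquad P_i(t)=\nabla f(t,x_i).
\end{cases}
\]
This is a backward Cauchy problem. Its right-hand side grows linearly in $P_i$, so $P_i$ is bounded. For bounded $P_i$ it is Lipschitz in $(\gamma_i,P_i)$. Gronwall's lemma gives
\begin{equation}\label{gron}
\max_{[0,t]}|\gamma_1-\gamma_2|\le C\big(|x_1-x_2|+\delta(t)\big).
\end{equation}
Now $v_1(t,x_2)\ge A^1_t(\gamma_2)$ and $A^2_t(\gamma_2)\ge A^2_t(\gamma_1)$. Hence
\begin{align*}
-u_1(t,x_2)&\le A^1_t(\gamma_1)-A^1_t(\gamma_2)\le(A_t^1-A_t^2)(\gamma_1)-(A^1_t-A^2_t)(\gamma_2)\\
&=\int_0^t\Big((V_1-V_2)(s,\gamma_1)-(V_1-V_2)(s,\gamma_2)\Big)ds\le\delta(t)\max_{[0,t]}|\gamma_1-\gamma_2|,
\end{align*}
and we conclude by \eqref{gron}. \qed

\noindent{\bf The case $b=0$.} Let $x\in Z(t)$ and let $\gamma$ be optimal for $(t,x)$. Extending $\gamma$ by a constant, or truncating it, we find
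\[
\Lambda(t+h)\ge\Lambda(t)+\int_t^{t+h}V(s,x)\,ds,\qquad \Lambda(t)\le\Lambda(t-h)+\int_{t-h}^tV(s,\gamma(s))\,ds .
\]
So $\Lambda$ is Lipschitz and, for almost every $t$, $V(t,\cdot)=\dot\Lambda(t)$ on $Z(t)$. For a solution of \eqref{HJ}, integration against $n_t$ gives $\dot\Lambda=0$. We thus recover the usual constrained equation.

\section{Uniqueness: reduction to an integral inequality}\label{sec:red}

When $Z(t)$ has several points, the fast dynamics of \eqref{para} need not settle at an equilibrium, and a limit of $n_\e$ need not solve \eqref{HJ}. We therefore enlarge the class of solutions, keeping only the information that a concentrated population behaves almost like a single trait. For $V\in\mathcal V$ and $y\in\T$, let
\[
r(t,y)=\max_{x\in Z(t)}|x-y|,
\]
where $Z$ is given by \eqref{dyn}. We call $V$ a {\it weak solution} on $[0,T]$ if, for almost every $t\le T$,
\begin{equation}\label{weak}
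\|V(t)-S_y\|_{C^1}\le K_4\,r(t,y)\qquad\text{for all }y\in\T .
\end{equation}
The constant $K_4$ is fixed by the next lemma.

\begin{lemma}\label{lem:weak}
For a suitable $K_4$, depending only on $R$, the following holds for all $b\in\mathcal C$ and $T>0$.
\begin{itemize}
\item[(i)] If $(u,n,\Lambda)$ solves \eqref{HJ}, then $V(t)=R[n_t]$ is a weak solution.
\item[(ii)] Let $b_\e\to b$, and let $R[n_\e]\rightharpoonup V$ along a sequence $\e\to0$. Then $V$ is a weak solution. Along this sequence $u_\e\to u$ locally uniformly, and $n_\e(t)\to\rho^*(y)\delta_y$ weakly whenever $t>0$ and $Z(t)=\{y\}$.
\item[(iii)] Let $V_j$ be weak solutions for paths $b_j\to b$, and let $V_j\rightharpoonup V$. Then $V$ is a weak solution for $b$, and $\limsup_j\diam Z_j(t)\le\diam Z(t)$ for all $t$.
\end{itemize}
\end{lemma}

\proof In this proof $C$ depends only on $R$. Let $n\in\mathcal M$ have mass $\rho$, and let $\ell=\rho^{-1}\int|x-y|\,n(dx)$. By \eqref{asR},
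\begin{equation}\label{near}
\|n-\rho\delta_y\|_*\le C\ell,\qquad\Big|\frac1\rho\int R[n]\,dn-R[\rho\delta_y](y)\Big|\le C\ell .
\end{equation}

(i) For $n=n_t$ we have $\ell\le r(t,y)$ and $\int R[n]\,dn=0$. Then \eqref{near} and \eqref{asself} give $|\rho-\rho^*(y)|\le C\,r(t,y)$. So $\|n_t-\rho^*(y)\delta_y\|_*\le C\,r(t,y)$, and \eqref{asR} yields \eqref{weak}.

(ii) By Lemma \ref{lem:stab}, $v_\e\to v$. Hence
\[
u_\e=v_\e-\e\log\int e^{v_\e/\e}dx+\e\log\rho_\e\longrightarrow v-\Lambda=u .
\]
Fix $t_0>0$, $y\in\T$ and $\eta>0$, and put $r_0=r(t_0,y)$. By continuity, there is $h\in(0,t_0)$ such that
\begin{equation}\label{neg}
u<0\quad\text{on the compact set }\ \{|t-t_0|\le h,\ |x-y|\ge r_0+\eta\}.
\end{equation}
On this set $n_\e$ is exponentially small. So, for small $\e$ and $|t-t_0|\le h$, the measure $n_\e(t)$ satisfies $\ell\le r_0+2\eta$. The equation for $\rho_\e$, with \eqref{near} and \eqref{asself}, gives on this interval
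\[
\e\frac d{dt}|\rho_\e-\rho^*(y)|\le-K_3\rho_m|\rho_\e-\rho^*(y)|+C(r_0+\eta).
\]
Therefore, for small $\e$,
\begin{equation}\label{local}
\|n_\e(t)-\rho^*(y)\delta_y\|_*\le C(r_0+\eta)\qquad\text{if }|t-t_0|\le h/2 .
\end{equation}
When $r_0=0$, this proves the convergence of $n_\e(t_0)$. In general we apply \eqref{asR}, average over $[t_0,t_0+h']$ with $h'\le h/2$, and let $\e\to0$:
\[
\Big\|\frac1{h'}\int_{t_0}^{t_0+h'}V(t)\,dt-S_y\Big\|_{C^1}\le C(r_0+\eta).
\]
Letting $h'\to0$ and then $\eta\to0$, we obtain \eqref{weak} at every Lebesgue point $t_0$ of $V$. We fix $K_4$ so that (i) and (ii) hold.

(iii) By Lemma \ref{lem:stab}, $u_j\to u$ locally uniformly. So every neighbourhood of $Z(t)$ contains $Z_j(t)$ for large $j$, which proves the last claim. By \eqref{neg}, $r_j(t,y)\le r_0+\eta$ for $|t-t_0|\le h$ and $j$ large. Averaging \eqref{weak} as above gives \eqref{weak} for $V$, with the same constant. \qed

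In particular, weak solutions exist for every $b$. We now measure how far the maximum of $u$ is from being multiple or flat. For $\xi\in\R^m$ and $\theta>0$, let
\begin{equation}\label{defQ}
M_t(\xi)=\max_x\big(v(t,x)+\xi\cdot\varphi(x)\big),\qquad
Q_\theta(t)=\sum_{j=1}^m\frac{M_t(\theta e_j)+M_t(-\theta e_j)-2M_t(0)}{\theta^2},
\end{equation}
where $(e_j)$ is the canonical basis of $\R^m$. The function $M_t$ is convex, so each term of the sum is nonnegative. Test $M_t(\theta e_j)$ at $x$ and $M_t(-\theta e_j)$ at $y$, or the other way round, and use \eqref{asphi}. This gives
\begin{equation}\label{key}
c_0\theta\,|x-y|\le\theta^2Q_\theta(t)-u(t,x)-u(t,y)\qquad\text{for all }x,y\in\T .
\end{equation}
In particular,
\begin{equation}\label{diam}
\diam Z(t)\le c_0^{-1}\theta\,Q_\theta(t).
\end{equation}

\begin{theorem}\label{thm:crit}
Let $b\in\mathcal C$. Assume that some weak solution $V_1$ on $[0,T]$ satisfies
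\begin{equation}\label{crit}
\lim_{k\to\infty}\ \sup_{J}\int_JQ_{2^{-k}}(t)\,dt=0,
\end{equation}
where the supremum is over the intervals $J\subset[0,T]$ of length at most $1/k$. Then $Z_1(t)$ is a single point for almost every $t\le T$, and every weak solution coincides with $V_1$ almost everywhere on $[0,T]$.
\end{theorem}

\proof Here $Q_\theta$ always refers to $V_1$. Condition \eqref{crit} implies $\int_0^TQ_{2^{-k}}\,dt\le Ck$. By \eqref{diam}, $\int_0^T\diam Z_1(t)\,dt\le Ck2^{-k}$ for all large $k$, which proves the first claim.

Let $V_2$ be a weak solution, define $\delta$ by \eqref{delta}, and set $L=\max(1,2C_1/c_0)$. Let $t\le T$ and $\theta>0$ satisfy $L\delta(t)\le\theta$. For $x_1\in Z_1(t)$ and $x_2\in Z_2(t)$, inequality \eqref{key} and Lemma \ref{lem:max} give
\[
c_0\theta|x_1-x_2|\le\theta^2Q_\theta(t)+\frac{c_0\theta}2|x_1-x_2|+C_1\theta^2 .
\]
Thus $r_2(t,x_1)\le C\theta(1+Q_\theta(t))$. The same bound holds for $r_1(t,x_1)$, by \eqref{diam}. We apply \eqref{weak} to both solutions with $y=x_1$. For almost every $t$, we obtain
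\begin{equation}\label{ineq}
\dot\delta(t)\le C\theta\big(1+Q_\theta(t)\big)\qquad\text{for all }\theta>0\text{ such that }\theta\ge L\delta(t).
\end{equation}

Suppose that $\delta(T)>0$. The function $\delta$ is continuous and nondecreasing, and $\delta(0)=0$. For large $k$, let $t_k$ be the first time at which $L\delta=2^{-k}$. Then $t_{k+1}<t_k$. Integrating \eqref{ineq} over $[t_{k+1},t_k]$ with $\theta=2^{-k}$, we get
\[
\frac1{2L}\le C\int_{t_{k+1}}^{t_k}\big(1+Q_{2^{-k}}(t)\big)\,dt .
\]
By \eqref{crit}, this forces $t_k-t_{k+1}>1/k$ for all large $k$. But the series $\sum(t_k-t_{k+1})$ is bounded by $T$, a contradiction. Hence $\delta(T)=0$. \qed

\section{The proof of Theorems \ref{thm:uniq}, \ref{thm:conv} and \ref{thm:size}}\label{sec:proof}

\subsection{The set $\mathcal G$}

Let $\mathcal G$ be the set of paths $b\in\mathcal C$ such that, for every integer $T$, the weak solution on $[0,T]$ is unique and $Z(t)$ is a single point for almost every $t\le T$.

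For positive integers $T$ and $N$, let $\mathcal E_{T,N}$ be the set of paths for which there are weak solutions $V_1,V_2$ on $[0,T]$, possibly equal, such that
\[
\max_{t\le T}\Big\|\int_0^t(V_1-V_2)\,ds\Big\|_{C^1}+\int_0^T\diam Z_1(t)\,dt\ge\frac1N .
\]
This set is closed, by the compactness of $\mathcal V$, Lemma \ref{lem:weak}(iii) and Fatou's lemma. The set $\mathcal G$ is the complement of the union of the $\mathcal E_{T,N}$, so it is a $G_\delta$.

Let $b\in\mathcal G$ and let $V$ be the weak solution. For almost every $t$ we have $Z(t)=\{\bar x(t)\}$, and \eqref{weak} with $y=\bar x(t)$ gives $V(t)=S_{\bar x(t)}$. So $n_t=\rho^*(\bar x(t))\delta_{\bar x(t)}$ defines a solution of \eqref{HJ}. By Lemma \ref{lem:weak}(i), any other solution has the same $V$, hence the same $u$ and $\Lambda$. The second line of \eqref{HJ} then determines $n_t$. This is Theorem \ref{thm:uniq}(ii).

If $b_\e\to b$, every limit point of $R[n_\e]$ is a weak solution, by Lemma \ref{lem:weak}(ii). So the whole family $R[n_\e]$ converges to $V$, and the same lemma gives Theorem \ref{thm:conv}.

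It remains to prove Theorem \ref{thm:uniq}(i), and Theorem \ref{thm:size}. The density of $\mathcal G$ will follow, since the law of $B$ has full support in $\mathcal C$.

\subsection{Proof of Theorem \ref{thm:uniq}(i)}\label{sub:as}

Let $b=\sigma B$, and let $(\mathcal F_t)$ be the filtration of $B$. We solve \eqref{HJE} with this path and with deterministic initial data satisfying our assumptions, for instance $n_\e(0,\cdot)=\rho_me^{u_0/\e}/\int e^{u_0/\e}$. The solution is adapted. Set
\[
M^\e_t(\xi)=\e\log\int\exp\Big(\frac{v_\e(t,x)+\xi\cdot\varphi(x)}\e\Big)dx .
\]
The following estimate is the only place where the noise is used. It is proved in Subsection \ref{sub:ito}.

\begin{lemma}\label{lem:ito}
The function $M^\e_t$ is smooth and convex. There is $C$, depending only on $K_1$, $\varphi$ and $\sigma$, such that for $\e\le1$, $|\xi|\le1$ and $0\le s\le t\le s+1$,
\begin{gather}
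|M^\e_t(\xi)-M^\e_s(\xi)|\le C|b(t)-b(s)|+C\int_s^t\big(1+|b(\tau)-b(s)|^2\big)d\tau,\label{incr}\\
\E\Big[\int_s^t\Delta_\xi M^\e_\tau(\xi)\,d\tau\ \Big|\ \mathcal F_s\Big]\le C\sqrt{t-s}.\label{occ}
\end{gather}
\end{lemma}

Define $Q^\e_\theta$ from $M^\e$ as in \eqref{defQ}. It is nonnegative, continuous and adapted. By Taylor's formula and convexity,
\[
Q^\e_\theta(t)=\sum_j\int_{-1}^1(1-|\lambda|)\,\p_j^2M^\e_t(\lambda\theta e_j)\,d\lambda
\le\sum_j\int_{-1}^1(1-|\lambda|)\,\Delta_\xi M^\e_t(\lambda\theta e_j)\,d\lambda .
\]
So \eqref{occ} gives $\E[\int_s^tQ^\e_\theta\,d\tau\,|\,\mathcal F_s]\le C\sqrt{t-s}$, uniformly in $\e\le1$ and $\theta\le1$. We now use Khasminskii's argument, and condition successively on $\mathcal F_{t_5},\dots,\mathcal F_{t_1}$. For $h\le1$,
\[
\E\Big(\int_s^{s+h}Q^\e_\theta\,dt\Big)^6=6!\;\E\int_{s<t_1<\dots<t_6<s+h}Q^\e_\theta(t_1)\cdots Q^\e_\theta(t_6)\,dt_1\cdots dt_6\le Ch^3 .
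\]
Fix an integer $T$, and set
\[
X_\e=\sum_{k\ge1}\ \sum_{l=0}^{kT-1}\Big(\int_{l/k}^{(l+1)/k}Q^\e_{2^{-k}}(t)\,dt\Big)^6 .
\]
Then $\E X_\e\le CT\sum_kk^{-2}$, uniformly in $\e$. By Fatou's lemma, $\liminf_{N\to\infty}X_{1/N}<\infty$ almost surely.

Fix a path for which this holds. We choose a sequence $\e\to0$, depending on the path, along which $X_\e$ is bounded and $R[n_\e]\rightharpoonup V_1$. By Lemma \ref{lem:weak}(ii), $V_1$ is a weak solution. By Lemma \ref{lem:stab} and Laplace's method, $M^\e_t(\xi)\to M_t(\xi)$ locally uniformly in $t$. Hence $Q^\e_\theta\to Q_\theta$ locally uniformly, for each fixed $\theta$. Fatou's lemma for series gives
\[
\sum_{k\ge1}\ \sum_{l=0}^{kT-1}\Big(\int_{l/k}^{(l+1)/k}Q_{2^{-k}}(t)\,dt\Big)^6<\infty .
\]
The inner sum therefore tends to $0$ as $k\to\infty$. An interval of $[0,T]$ of length at most $1/k$ is covered by two of the intervals $[l/k,(l+1)/k]$, so \eqref{crit} holds. Theorem \ref{thm:crit} applies for every integer $T$, almost surely, and $\sigma B\in\mathcal G$. \qed

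\subsection{Proof of Theorem \ref{thm:size}}

Differentiating $M^\e_t$ twice at $\xi=0$, we find
\[
\Delta_\xi M^\e_t(0)=\frac1{2\e\rho_\e^2}\iint|\varphi(x)-\varphi(y)|^2\,n_\e(t,x)\,n_\e(t,y)\,dx\,dy .
\]
So \eqref{var} follows from \eqref{occ} and \eqref{asphi}.

Fix $\beta\in(0,1/2)$, $\eta>0$ and an integer $T$. Almost surely, $b$ is $\beta$-H\"older on $[0,T+1]$ and \eqref{crit} holds on this interval. Passing to the limit in \eqref{incr}, we obtain a random constant $C_2$ such that
\[
\theta^2|Q_\theta(t)-Q_\theta(s)|\le C_2|t-s|^\beta\qquad(\theta\le1,\quad s,t\le T+1).
\]
Let $E=\{t\le T:\diam Z(t)\ge\eta\}$, $\theta=2^{-k}$ and $h_k=(c_0\eta\theta/2C_2)^{1/\beta}$. By \eqref{diam}, $Q_\theta\ge c_0\eta/\theta$ on $E$. So $Q_\theta\ge c_0\eta/2\theta$ on the $h_k$-neighbourhood of $E$ in $\R_+$, for large $k$. Since $\int_0^{T+1}Q_\theta\,dt\le Ck$, this neighbourhood has measure at most $Ck2^{-k}$. Hence $E$ is covered by $Ck\,h_k^{\beta-1}$ intervals of length $h_k$, and its dimension is at most $1-\beta$. We conclude by letting $\beta\to1/2$, $\eta\to0$ and $T\to\infty$ along sequences. \qed

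\subsection{Proof of Lemma \ref{lem:ito}}\label{sub:ito}

Let $w=v_\e-b(t)\cdot\varphi$ and, for $\zeta\in\R^m$,
\[
F(t,\zeta)=\e\log\int e^{(w(t,x)+\zeta\cdot\varphi(x))/\e}\,dx,\qquad\text{so that}\qquad M^\e_t(\xi)=F(t,\xi+b(t)).
\]
Denote by $\langle\cdot\rangle$ the average for the probability density proportional to $e^{(w+\zeta\cdot\varphi)/\e}$. Then $\nabla_\zeta F=\langle\varphi\rangle$, and $\e D^2_\zeta F$ is the covariance matrix of $\varphi$. So $F$ is smooth and convex in $\zeta$, and $|\nabla_\zeta F|\le\|\varphi\|_\infty$.

Put $g=(\zeta-b(t))\cdot\varphi$, so that the density is proportional to $e^{v_\e/\e}e^{g/\e}$. We have
\[
\big(\e\Delta v_\e+|\nabla v_\e|^2\big)e^{v_\e/\e}=\e^2\Delta e^{v_\e/\e}.
\]
Using \eqref{HJE} and integrating by parts twice, we get
\[
\p_tF=\big\langle\e\Delta v_\e+|\nabla v_\e|^2+R[n_\e]\big\rangle=\big\langle\e\Delta g+|\nabla g|^2+R[n_\e]\big\rangle .
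\]
Thus $\p_tF$ is continuous, and
\begin{equation}\label{dtF}
|\p_tF(t,\zeta)|\le C\big(1+|\zeta-b(t)|^2\big).
\end{equation}
The interaction enters this bound only through $\|R[n_\e]\|_\infty\le K_1$.

To prove \eqref{incr}, it suffices to write
\[
M^\e_t(\xi)-M^\e_s(\xi)=F(t,\xi+b(t))-F(t,\xi+b(s))+\int_s^t\p_tF(\tau,\xi+b(s))\,d\tau
\]
and to use the bounds on $\nabla_\zeta F$ and $\p_tF$.

The random field $F$ is adapted, $C^1$ in $t$ and smooth in $\zeta$. It\^o's formula therefore applies to $F(t,\xi+\sigma B_t)$; this is the It\^o-Wentzell formula for a field without martingale part, see \cite[Section 3.3]{Ku}. It gives
\[
\frac{\sigma^2}2\int_s^t\Delta_\xi M^\e_\tau(\xi)\,d\tau=M^\e_t(\xi)-M^\e_s(\xi)-\int_s^t\p_tF(\tau,\xi+b(\tau))\,d\tau-\sigma\int_s^t\nabla_\xi M^\e_\tau(\xi)\cdot dB_\tau .
\]
We take the conditional expectation given $\mathcal F_s$. The stochastic integral has a bounded integrand and disappears. The time integral on the right is $O(t-s)$, by \eqref{dtF}. By \eqref{incr}, the increment of $M^\e$ contributes at most $C\sqrt{t-s}$. This proves \eqref{occ}. \qed

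\section{An example with two fitness peaks}\label{sec:ex}

We take $d=1$, $\varphi=(\cos x,\sin x)$, and the game \eqref{game} with
\[
G(x,y)=\alpha\sin x\,\sin y,\qquad u_0(x)=-\cos^2x .
\]
The maximum points of $u_0$ are $x_\pm=\pm\pi/2$. Adding a function of $t$ to $V$ does not change $u$. So a solution of \eqref{HJ} amounts to a family of probability measures $p_t$ carried by $Z(t)$, where $u$ is computed with
\[
V(t,x)=\alpha\,\mu(t)\sin x,\qquad \mu(t)=\int\sin y\;p_t(dy).
\]
The population is then $n_t=(g_0+\alpha\mu(t)^2)\,p_t$. Let $p^*=\frac12(\delta_{x_+}+\delta_{x_-})$.

\medskip\noindent{\bf The case $\alpha>0$, $b=0$.} Choose $\tau\ge0$ and a sign. Let $p_t=p^*$ for $t<\tau$, and $p_t=\delta_{x_\pm}$ for $t\ge\tau$. The constant curve at any point of $\supp p_t$ maximises each term of $A_t$, so this is a solution. There is thus a continuum of solutions, and $0\notin\mathcal G$. For every $\sigma>0$, Theorem \ref{thm:uniq} leaves only one.

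\medskip\noindent{\bf The case $\alpha<0$, $b=0$.} We claim that $p_t=p^*$ is the only solution. Fix $T$, and suppose that $\mu=0$ almost everywhere on $[0,t_0]$. Let $\gamma$ be a curve on $[0,t]$, with $t\le\min(t_0+h,T)$. Let $x_\pm$ be the peak closest to $\gamma(0)$, and $\ell=\max|\gamma-x_\pm|$. There is $c>0$, depending only on $T$, such that
\[
u_0(\gamma(0))-\frac14\int_0^t|\dot\gamma|^2ds\le-c\ell^2 .
\]
Moreover $|\sin\gamma\mp1|\le\ell^2/2$. With $Y(t)=\int_0^t\mu$, we deduce
\[
A_t(\gamma)\le\pm\alpha Y(t)-\big(c-|\alpha|h/2\big)\ell^2 .
\]
For $h=c/|\alpha|$, only the two constant curves at $x_\pm$ can maximise $A_t$. So $Z(t)\subset\{x_+,x_-\}$, and $\mu=-\operatorname{sign}Y$ wherever $Y\ne0$. Hence $Y^2$ is nonincreasing, and $\mu=0$ up to time $\min(t_0+h,T)$. Iterating, we find $\mu=0$ and $p_t=p^*$ for almost every $t$.

\medskip\noindent{\bf Vanishing noise.} Let $\sigma_j\to0$. Almost surely, all the paths $\sigma_jB$ belong to $\mathcal G$. Let $\bar x_j(t)$ be the corresponding maximum points. Along a subsequence, $\delta_{\bar x_j(t)}\,dt$ converges weakly to a measure $p_t\,dt$. Then $S_{\bar x_j}\rightharpoonup\int S_y\,p_t(dy)$, which differs from $\alpha\mu(t)\sin x$ by a function of $t$. By Lemma \ref{lem:stab}, $u_j$ converges to the function $u$ associated with this growth rate and $b=0$. Since $u_j(t,\bar x_j(t))=0$, the measure $p_t$ is carried by $Z(t)$. So $p_t$ solves the problem without noise.

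For $\alpha<0$ we conclude that $\delta_{\bar x_j(t)}\,dt\to p^*\,dt$. For each $\sigma_j$ the population has a single trait at almost every instant. As the noise vanishes, it spends half of every time interval near each of the two peaks, and so reproduces the trait distribution of the stable dimorphism.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Barles} {\sc G. Barles}, {\it Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Springer, 1994.

\bibitem{BMP} {\sc G. Barles, S. Mirrahimi, B. Perthame}, {\it Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result}, Methods Appl. Anal. {\bf 16} (2009) pp. 321--340.

\bibitem{CL} {\sc V. Calvez, K.-Y. Lam}, {\it Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation}, Calc. Var. Partial Differential Equations {\bf 59} (2020), article 163.

\bibitem{CH} {\sc N. Champagnat, B. Henry}, {\it A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources}, Ann. Appl. Probab. {\bf 29} (2019) pp. 2175--2216.

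\bibitem{CJ} {\sc N. Champagnat, P.-E. Jabin}, {\it The evolutionary limit for models of populations interacting competitively via several resources}, J. Differential Equations {\bf 251} (2011) pp. 176--195.

\bibitem{CSY} {\sc F. Comets, T. Shiga, N. Yoshida}, {\it Directed polymers in a random environment: path localization and strong disorder}, Bernoulli {\bf 9} (2003) pp. 705--723.

\bibitem{Da} {\sc A. M. Davie}, {\it Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), article rnm124.

\bibitem{De} {\sc F. Delarue}, {\it Restoring uniqueness to mean-field games by randomizing the equilibria}, Stoch. Partial Differ. Equ. Anal. Comput. {\bf 7} (2019) pp. 598--678.

\bibitem{DJMP} {\sc O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame}, {\it The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach}, Theor. Popul. Biol. {\bf 67} (2005) pp. 257--271.

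\bibitem{EKMS} {\sc W. E, K. Khanin, A. Mazel, Ya. Sinai}, {\it Invariant measures for Burgers equation with stochastic forcing}, Ann. of Math. {\bf 151} (2000) pp. 877--960.

\bibitem{FM} {\sc S. Figueroa Iglesias, S. Mirrahimi}, {\it Long time evolutionary dynamics of phenotypically structured populations in time-periodic environments}, SIAM J. Math. Anal. {\bf 50} (2018) pp. 5537--5568.

\bibitem{GM} {\sc A. G\'arriz, S. Mirrahimi}, {\it A Hamilton-Jacobi approach for the evolutionary dynamics of a model with gene transfer: characterizing monomorphic dynamics for non-concave fitness functions}, arXiv:2508.07886.

\bibitem{GMR} {\sc C. Guinet, S. Mirrahimi, J.-M. Roquejoffre}, {\it Concentration in selection-mutation models: error estimates and asymptotic expansions}, arXiv:2511.12141.

\bibitem{IK} {\sc R. Iturriaga, K. Khanin}, {\it Burgers turbulence and random Lagrangian systems}, Comm. Math. Phys. {\bf 232} (2003) pp. 377--428.

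\bibitem{Kim} {\sc Y. Kim}, {\it Well-posedness for constrained Hamilton-Jacobi equations}, arXiv:1804.04315.

\bibitem{Ku} {\sc H. Kunita}, {\it Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem{LLP} {\sc K.-Y. Lam, Y. Lou, B. Perthame}, {\it A Hamilton-Jacobi approach to evolution of dispersal}, Comm. Partial Differential Equations {\bf 48} (2023) pp. 86--118.

\bibitem{LaS} {\sc R. Lande, S. Shannon}, {\it The role of genetic variation in adaptation and population persistence in a changing environment}, Evolution {\bf 50} (1996) pp. 434--437.

\bibitem{LS} {\sc P.-L. Lions, P. E. Souganidis}, {\it Fully nonlinear stochastic partial differential equations}, C. R. Acad. Sci. Paris S\'er. I {\bf 326} (1998) pp. 1085--1092.

\bibitem{LMP} {\sc A. Lorz, S. Mirrahimi, B. Perthame}, {\it Dirac mass dynamics in multidimensional nonlocal parabolic equations}, Comm. Partial Differential Equations {\bf 36} (2011) pp. 1071--1098.

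\bibitem{MR} {\sc S. Mirrahimi, J.-M. Roquejoffre}, {\it A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach}, J. Differential Equations {\bf 260} (2016) pp. 4717--4738.

\bibitem{Or} {\sc W. Orlicz}, {\it Zur Theorie der Differentialgleichung $y'=f(x,y)$}, Bull. Acad. Polon. Sci. S\'er. A (1932) pp. 221--228.

\bibitem{PB} {\sc B. Perthame, G. Barles}, {\it Dirac concentrations in Lotka-Volterra parabolic PDEs}, Indiana Univ. Math. J. {\bf 57} (2008) pp. 3275--3301.

\bibitem{Zv} {\sc A. K. Zvonkin}, {\it A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. {\bf 22} (1974) pp. 129--149.

\end{thebibliography}
}
\end{document}
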